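\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MaxCut}{MaxCut}
\DeclareMathOperator{\orient}{or}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\pair}{pair}

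\title{Crossing minimization in complete geometric graphs\\
is hard to approximate for every number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The edges of a complete geometric graph on $N$ given points are to be
coloured with $k$ colours so that few crossing pairs are monochromatic.
Zhang, Liu and Yang proved that finding the exact minimum is NP-hard for
$k=2$. We prove that, for every fixed $k\ge2$ and every $\eps>0$, it is
NP-hard to determine the minimum even within an additive error of
$N^{4-\eps}$, for integer points of polynomial magnitude. The exponent is
optimal, since any fixed fraction of $N^4$ is achievable in polynomial
time. Under the Exponential Time Hypothesis, the lower bound rises to
$N^4/(\log N)^{C}$ for a constant $C$. Our instances are small
modifications of a convex drawing. We prove a quadratic stability theorem
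for its optimal $k$-colourings, and move a few points out of convex
position to impose chosen colour costs on the edges inside one short arc.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\cP$ be a set of $N$ points in general position, with every pair joined
by a segment. We ask how accurately one can compute $\OPT_k(\cP)$, the
least number of monochromatic crossings in a $k$-colouring of these
segments.

Aichholzer et al.\ \cite{Aichholzer2019} raised the complexity question for
two colours, and Zhang, Liu and Yang \cite{ZLY} recently proved that the
decision problem for $\OPT_2$ is NP-complete. Their proof depends on the
optimal two-colourings of a double chain. It produces coordinates of
polynomial bit length, and one unit of the source objective is worth less
than $N^{3.3}$ crossings. On the algorithmic side, the scheme of Arora,
Karger and Karpinski \cite{Arora1999}, applied to the crossing graph,
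computes $\OPT_k$ within $\alpha N^4$ for any fixed $k$ and $\alpha>0$; see
\cite{Hahn2025}. We settle the problem for every number of colours and
close the gap between the two exponents.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $\eps>0$. Given a set $\cP$ of $N$ points in general
position and an integer $k_{\rm tgt}$, it is NP-hard, under deterministic
polynomial-time many-one reductions, to distinguish
\[
 \OPT_k(\cP)\le k_{\rm tgt}\qquad\text{from}\qquad
 \OPT_k(\cP)>k_{\rm tgt}+N^{4-\eps}.
\]
This holds for integer coordinates of absolute value at most $N^{100}$.
In particular, the problem in Definition~\ref{def:problem} is strongly
NP-complete for every $k\ge2$, and $\OPT_k$ has no fully polynomial
approximation scheme unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

The same construction gives more under the Exponential Time Hypothesis
(ETH) \cite{IP2001}, which excludes algorithms of running time $2^{o(v)}$
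for 3-SAT on $v$ variables.

\begin{corollary}\label{cor:eth}
There is a constant $C$ with the following property. Assuming ETH, for no
$k\ge2$ can $\OPT_k$ be computed within $N^4/(\log N)^C$ in polynomial time.
Nor can it be computed within $\alpha N^4$, for given $\alpha>0$, in time
$2^{(1/\alpha)^{1/C}}$ times a polynomial in the input length.
\end{corollary}

The randomized partition algorithms of Goldreich, Goldwasser and Ron
\cite{GGR1998} achieve error $\alpha N^4$ in time
$2^{\operatorname{poly}(1/\alpha)}$ times a polynomial, and hence error
$N^4/(\log N)^c$ in polynomial time for some $c=c(k)>0$. Under the
randomized form of ETH, Corollary~\ref{cor:eth} covers such algorithms as
well. It is therefore tight up to the power of the logarithm. We do not
determine that power.

All but $o(N)$ points of our instances are in convex position. For a
convex set, $\OPT_k$ is the $k$-page crossing number of $K_N$. The standard
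construction, which colours the edges of a regular polygon by slope, goes
back to Bla\v zek and Koman \cite{Blazek1964} and Damiani, D'Antona and
Salemi \cite{Damiani1994}; see \cite{deKlerk2013}. It was proved optimal
for $k=2$ by \'Abrego et al.\ \cite{Abrego2013}, and for all $k$ in the
recent preprint \cite{kpage}, which also studies the optimal drawings. We
claim no novelty for this extremal result. Our reduction needs quantitative
control of all \emph{nearly} optimal colourings (Theorem~\ref{thm:stability}),
and we prove it from first principles. The row and column counts in that
proof are continuous versions of the two-page matrix counts of
\cite{Abrego2013}.

Several devices come from \cite{ZLY}: the choice of source problem, nested
copies of source chords, program points whose edges impose colour costs,
the forcing of unselected edges by widely spaced costs, and the
cancellation of an affine bias on each bundle. Placing a point on a line
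through a nearby point is also the basic step of the duplication
constructions in \cite{Aichholzer2019,Hahn2025}. The main difference is
that we use no separate reference gadget. The whole drawing is compared
with one convex drawing, which makes the argument work for every $k$. All
relevant parts also have size proportional to $N$ once the source is fixed,
which gives the large gap.

Section~\ref{sec:overview} describes the construction.
Section~\ref{sec:stability} proves the stability theorem,
Section~\ref{sec:geometry} places the points, and Section~\ref{sec:core}
encodes the source graph. The estimates are combined in
Section~\ref{sec:reduction}.

\subsection{Preliminaries}

\begin{definition}\label{def:problem}
For fixed $k$, an instance of \emph{complete geometric $k$-colour crossing
minimization} is a finite set $\cP\subset\Z^2$ with no three collinear
points, and an integer $k_{\rm tgt}$. The cost of a $k$-colouring of the
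segments spanned by $\cP$ is the number of unordered pairs of equally
coloured segments whose relative interiors meet. The question is whether
the least cost $\OPT_k(\cP)$ is at most $k_{\rm tgt}$.
\end{definition}

Write $\orient(a,b,c)=\det(b-a,c-a)$. Segments $ab$ and $cd$ cross exactly
when both $\orient(a,b,c)\orient(a,b,d)$ and $\orient(c,d,a)\orient(c,d,b)$
are negative. So the problem is in NP.

Our source problem is MaxCut on permutation graphs, which is NP-complete
\cite{Figueiredo2023}. A permutation representation can be found in
polynomial time \cite{McConnell1999}. Writing its two orders one after the
other, with the second reversed, represents an $n$-vertex permutation graph
$G$ by a perfect matching of $2n$ ordered positions. Two vertices are
adjacent exactly when their pairs of positions alternate. We may add
isolated vertices, so we assume that $n$ is large in terms of $k$.

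Throughout, $t=1/k$, colours are elements of $\Z/k\Z$, and implied
constants may depend on $k$.

\subsection{Colourings of a circle}

Let $\T=\R/\Z$, and let $\|u\|$ be the distance from $u$ to $\Z$. A
\emph{chord} $e=xy$ is an unordered pair of points of $\T$. Its
\emph{length} is $\ell(e)=\|x-y\|$ and its \emph{sum} is $x+y\in\T$.
Chords carry the measure $dx\,dy$ on $0\le x<y<1$. We write $|\cdot|$ for
measure, and $e\sim f$ when the endpoints of $e$ and $f$ alternate. For a
measurable colouring $\chi$ of the chords and a bounded symmetric kernel
$J$, put
\[
 E_J(\chi)=\frac12\iint J(e,f)\,\1[\chi(e)=\chi(f)]\,de\,df .
\]
The \emph{convex energy} $V$ is $E_J$ for $J(e,f)=\1[e\sim f]$.

Suppose that $\chi'$ has colour $0$ on a set $A$, and that $\chi$ arises by
giving the chords of $A$ nonzero colours. With
$J_c(e)=\int J(e,f)\1[\chi'(f)=c]\,df$, we have
\begin{equation}\label{eq:recolour}
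 E_J(\chi)-E_J(\chi')=\int_A\bigl(J_{\chi(e)}(e)-J_0(e)\bigr)\,de
 +\frac12\iint_{A\times A}J(e,f)\bigl(1+\1[\chi(e)=\chi(f)]\bigr)\,de\,df .
\end{equation}
Indeed, the first integral charges $-2$ to a pair inside $A$, whose true
change is $\1[\chi(e)=\chi(f)]-1$. For the convex kernel we denote the
last term by $\pair_\chi(A)$. It is nonnegative and increasing in $A$.

The \emph{slope colouring} of \emph{phase} $\varphi$ is defined by
\[
 \chi_\varphi(xy)=c\quad\Longleftrightarrow\quad
 x+y\in\bigl[\varphi+(c-\tfrac12)t,\ \varphi+(c+\tfrac12)t\bigr)\pmod 1 .
\]
We call this interval the \emph{sum interval} of $c$. Adding $t$ to
$\varphi$ only renames the colours.

\section{Overview of the construction}\label{sec:overview}

We label the $N$ points by the cells $[i/N,(i+1)/N)$ of $\T$ and divide
costs by $N^4$. If all points were in convex position, the cost would
be $V$, up to $O(1/N)$.

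\subsection{From a source cut to a potential}

We group consecutive points into small clusters. A few points of some
clusters, the \emph{programs}, are moved just outside the convex curve.
The others are \emph{originals}. The line from a program through its
cluster divides the program's edges into two groups, which leave on
opposite sides of the cluster. Under a slope colouring these groups
contain the colours in unequal amounts. As a result, a short edge $xy$
with $x<y$ pays an additional $\psi_c(x)-\psi_c(y)$ for colour $c$, where
the \emph{potential} $\psi$ depends linearly on the numbers of programs.

The source graph is encoded in a short arc, the \emph{core}. We choose the
potential there so that only two colours are useful, most edges have a
forced colour, and the remaining bundles of edges express MaxCut.

\subsection{Controlling the other edges}

Two difficulties remain. The phase $\varphi$ is free in the convex drawing,
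although the potential depends on it. Moreover, short edges are cheap to
recolour, so the core potential could disturb edges that leave the core.

Both are handled by two \emph{tails} of programs, one on each side of the
core. The tail potential jumps at the ends of the core, in the direction
that favours the slope colour of the edges leaving it. It then decreases to
zero slowly enough to cause no significant change elsewhere. The tails also
remove a number of monochromatic crossings that is largest near
$\varphi=0$, which fixes the phase. Long edges are controlled by
Theorem~\ref{thm:stability}.

\subsection{Parameters and their roles}

Put $q=n^2$, $B=2nq$, $H=4kB^3$ and $\eta=1/H$. Let $N$ be any positive
multiple of $H^{65}$, and set
\begin{equation}\label{eq:parameters}
 \tau=\eta^{11},\qquad \delta=\eta^{16},\qquad \sigma=\eta^{23},\qquad
 \omega=\eta^{31}=H\delta^2,\qquad \beta=\delta/B .
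\end{equation}
Each source chord has $q$ copies. The core is $K=[0,\delta)$ and consists
of $B$ blocks of length $\beta$. The tails are $[-\tau,0)$ and
$[\delta,\delta+\tau)$, and $U=[-\tau,\delta+\tau)$ is their union with
the core. The clusters are the $m=1/\sigma$ arcs $[i\sigma,(i+1)\sigma)$.
Blocks and tails are unions of clusters. Only clusters in $U$ contain
programs, of measure at most $\omega$ in each.

One source edge will be worth $q^2\beta^4$. All errors will be
$O(B\beta^4)$, or equivalently $O(\eta\delta^4)=O(\eta^{65})$, which is
smaller by a factor of order $n$. None of these scales depends on $N$.

\section{Stability of the convex drawing}\label{sec:stability}

Put $V_*=t^2/12-t^3/24$. This is the energy of every slope colouring. To
see it, average over $\varphi$. Chords whose sums differ by $s$ then share a
colour with probability $(1-\|s\|/t)_+$. For a random crossing pair, $s$ is
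the sum of two of the four gaps between its endpoints, and has density
$6s(1-s)$. Thus
$V(\chi_\varphi)=\frac1{24}\cdot2\int_0^t6s(1-s)(1-s/t)\,ds=V_*$.

\begin{theorem}[Quadratic stability]\label{thm:stability}
For $0<r\le t/100$ there is $c_r>0$, depending only on $k$ and $r$, with
the following property. For every colouring $\chi$, after a permutation of
its colours, there is a phase $\varphi$ such that
\begin{equation}\label{eq:stability}
 V(\chi)\ge V_*+c_r\int_\T D(x)^2\,dx,\qquad
 D(x)=\bigl|\{y:\|x-y\|\ge r,\ \chi(xy)\ne\chi_\varphi(xy)\}\bigr| .
\end{equation}
For this permutation and phase, $|\{\chi\ne\chi_\varphi\}|$ tends to zero
as $V(\chi)\to V_*$.
\end{theorem}

We first write $V-V_*$ as an integral of nonnegative terms. Their vanishing
identifies the minimizers, and their size near a minimizer gives
\eqref{eq:stability}.

\subsection{An identity for the convex energy}

A \emph{fractional colouring} is a family of symmetric measurable functions
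$g_c:\T^2\to[0,1]$ with $\sum_cg_c=1$. Its energy is $V=\sum_c\cro(g_c)$,
where $\cro(g)=\frac12\iint_{e\sim f}g(e)g(f)$.

Fix one function $g$. For reals $x<y<z<x+1$, put
\[
 R=\int_y^zg(x,u)\,du,\quad L=\int_z^{x+1}g(y,u)\,du,\quad
 \bar R=z-y-R,\quad \bar L=x+1-z-L .
\]
In connection with such a triple we write $\ell=y-x$, even if it exceeds
$1/2$. For real $s$, define the sum of two areas
\begin{align*}
 \rho(s)={}&\bigl|\{(u,v)\in[0,L]\times[0,R]:u+v>s\}\bigr|\\
 &+\bigl|\{(u,v)\in[0,\bar L]\times[0,\bar R]:L+R+u+v<s\}\bigr|,
\end{align*}
and let
\[
 \cR(g)=\int_0^1\!\int_x^{x+1}\!\!\int_y^{x+1}
 \Bigl(g(x,y)\rho(t)+\bigl(1-g(x,y)\bigr)\rho(t-\ell)\Bigr)\,dz\,dy\,dx\ \ge0 .
\]

\begin{lemma}[Remainder identity]\label{lem:identity}
Every fractional colouring satisfies $V=V_*+\sum_c\cR(g_c)$.
\end{lemma}
\begin{proof}
By periodicity, $\cR(g)$ is the average over $z\in\T$ of an integral over
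$z-1<x<y<z$. We prove the identity for each $z$, and rotate so that $z=1$.
A crossing pair $x'y$, $xy'$ with $0<x'<x<y<y'<1$ is counted once by its
middle endpoints. Hence $\cro(g)=\iint_{0<x<y<1}LR$.

Let $Q(u)=u_+^2/2$. Inclusion--exclusion on the two rectangles gives
\begin{align*}
 \rho(s)={}&LR-Q(s)+Q(s-1+\ell)\\
 &+\bigl[Q(s-R)-Q(s-R-x)\bigr]+\bigl[Q(s-L)-Q(s-L-1+y)\bigr];
\end{align*}
the two terms $Q(s-L-R)$ cancel. Fix $x$ and put $W(u)=Q(t-u)-Q(t-u-x)$.
Since $\partial_yR=-g$ and $\partial_y(R+\ell)=1-g$, the first bracket
contributes
\[
 \int_x^1\bigl(g\,W(R)+(1-g)\,W(R+\ell)\bigr)\,dy=\int_0^{1-x}W(u)\,du
 =\frac{t^3-(t-1+x)_+^3-(t-x)_+^3}6 .
\]
This is independent of $g$, and its integral over $x$ is $t^3/6-t^4/12$.
By reflection, the second bracket contributes the same amount. As
$Q(t-1)=0$, the integral for $g$ equals
\[
 \cro(g)+\frac{t^3}3-\frac{t^4}6
 -\iint_{x<y}\Bigl(g\,\bigl(Q(t)-Q(t-1+\ell)\bigr)+(1-g)\,Q(t-\ell)\Bigr).
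\]
Summed over the $k=1/t$ colours, the last integral becomes
\[
 \frac{t^2}4-\frac{t^4}{24}+(k-1)\Bigl(\frac{t^3}6-\frac{t^4}{24}\Bigr)
 =\frac{5t^2}{12}-\frac{5t^3}{24}.
\]
The total is $V+t^2/3-t^3/6-5t^2/12+5t^3/24=V-V_*$.
\end{proof}

\begin{lemma}[Equality]\label{lem:equality}
A fractional colouring of energy $V_*$ agrees almost everywhere with a
slope colouring, after a permutation of the colours.
\end{lemma}
\begin{proof}
All remainders vanish, and $\rho$ is continuous in $z$. So for almost every
pair $x<y<x+1$, every colour $c$ and every $z$,
\begin{equation}\label{eq:tight}
 L,R>0\ \Longrightarrow\ L+R\le s,\qquad\quad
 \bar L,\bar R>0\ \Longrightarrow\ L+R\ge s .
\end{equation}
These hold with $s=t$ if $g_c(x,y)>0$, and with $s=t-\ell$ if $g_c(x,y)<1$.

\emph{Integrality.}
Almost every point of $\{0<g_c<1\}$ is a density point of this set within
both its row and its column. At such a point $L,R,\bar L,\bar R$ are
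positive, and \eqref{eq:tight} gives $t=L+R=t-\ell$, which is impossible.
Hence $g_c(x,\cdot)$ is the indicator of a set $\Gamma_c(x)$ for almost
every $x$.

\emph{Degrees.}
Apply Lebesgue's differentiation theorem to $x\mapsto g_c(x,\cdot)\in
L^1(\T)$. For almost every $x$ there are points $y\downarrow x$ satisfying
\eqref{eq:tight} with $g_c(y,\cdot)\to g_c(x,\cdot)$ in $L^1$. If
$|\Gamma_c(x)|>0$, choose $z$ to bisect $\Gamma_c(x)$. In the limit,
\eqref{eq:tight} gives $|\Gamma_c(x)|\le t$. The $k$ measures add up to
one, so all equal $t$.

\emph{Continuity.}
It follows that $L+R\le t$ also when $L$ or $R$ vanishes. The sum of $L+R$
over the colours is $1-\ell$, so $t-\ell\le L+R\le t$ for each colour and
each $z$. Comparing two values of $z$ shows that the integral of
$g_c(x,\cdot)-g_c(y,\cdot)$ over any subinterval of $[y,x+1]$ has absolute
value at most $\ell$. Consequently
\begin{equation}\label{eq:lipschitz}
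 \bigl||\Gamma_c(x)\cap X|-|\Gamma_c(y)\cap X|\bigr|\le3\|x-y\|
 \qquad\text{for every arc }X
\end{equation}
and almost every pair $x,y$. Inserting a typical point between $x$ and $y$
extends this to all $x,y$ in one set of full measure. We work within that
set.

\emph{Neighbourhoods are arcs.}
Suppose $\Gamma_c(x_0)$ is not an arc, up to a null set. In $(x_0,x_0+1)$,
take the smallest open intervals that essentially contain $\Gamma_c(x_0)$
and its complement, respectively. Their intersection meets both sets in
positive measure, since otherwise one of the sets would be an interval.
Choose a compact interval $Z$ in this intersection on which
$g_c(x_0,\cdot)$ is not essentially constant.

By \eqref{eq:lipschitz}, there is a small interval $X$ around $x_0$ such
that $L,R,\bar L,\bar R>0$ for $x<y$ in $X$ and $z\in Z$. By
\eqref{eq:tight}, $L+R$ is then constant in $z\in Z$ for almost all such
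$x,y$. Differentiating in $z$ gives $g_c(x,z)=p(z)$ almost everywhere on
$X\times Z$, and $p=g_c(x_0,\cdot)$ by \eqref{eq:lipschitz}. Symmetry gives
$|\Gamma_c(z)\cap X|=|X|\,p(z)$ for almost every $z\in Z$. The left side is
Lipschitz and $p$ takes only the values $0,1$. So $p$ is constant, a
contradiction.

\emph{The arcs move at speed $-1$.}
We now have $\Gamma_c(x)=(\theta(x),\theta(x)+t)$, where $\theta$ extends
to a Lipschitz map of $\T$ by \eqref{eq:lipschitz}. Consider typical $x<y$
near a point $x_0$. If $x_0$ is outside its closed arc, then $g_c(x,y)=0$.
Taking $z$ in the middle of the arc, \eqref{eq:tight} gives
\[
 t-\ell=L+R=(\theta(y)+t-z)+(z-\theta(x)).
\]
If $x_0$ is inside its open arc, then $g_c(x,y)=1$. Taking $z$ in the
middle of the complementary arc gives
\[
 t=L+R=(x-\theta(y))+(\theta(x)+t-y).
\]
In both cases $\theta(y)-\theta(x)=-\ell$. Thus $\theta(x)-x$ has slope
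$-2$ outside the closed set where it equals $0$ or $-t$ modulo one. Every
component of the complement of this set has length at least $t/2$. The set
contains no interval, because $g_c(x,y)\ne g_c(y,x)$ for nearby points of
such an interval. Hence it is finite, and $\theta(x)+x$ is constant. Each
colour therefore consists of the chords whose sums lie in one arc of length
$t$.
\end{proof}

\subsection{Colourings close to a slope colouring}

Let $d_c(e)$ be the measure of the chords $f\sim e$ with
$\chi_\varphi(f)=c$.

\begin{lemma}[Cost of one recolouring]\label{lem:gap}
Let $c\ne c_0=\chi_\varphi(e)$ and $0<\zeta\le t/2$.
\begin{enumerate}
\item If $\ell(e)\ge\zeta$ and the sum of $e$ has distance at least $\zeta$
from the sum interval of $c$, then $d_c(e)-d_{c_0}(e)\ge\zeta^2/2$.
\item If the sum of $e$ has distance at least $\ell(e)$ from both ends of
its own sum interval, then $d_c(e)-d_{c_0}(e)=\ell(e)^2$.
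\end{enumerate}
\end{lemma}
\begin{proof}
The chords crossing $e$ whose sum exceeds that of $e$ by $s$ have density
$\min(\ell(e),\|s\|)$ in $s$. Let $n_c(u)$ be the measure of the part of the
sum interval of $c$ within distance $u$ of the sum of $e$. Then
\[
 d_c(e)-d_{c_0}(e)=\int_0^{\ell(e)}\bigl(n_{c_0}(u)-n_c(u)\bigr)\,du .
\]
We have $n_{c_0}(u)\ge\min(u,t)$, $n_c(u)\le t$ and
$n_c(u)+n_{c_0}(u)\le2u$, so the integrand is nonnegative. In the first
case it is at least $u$ for $u\le\zeta$. In the second it equals $2u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $\Xi=V(\chi)-V_*\ge0$. Constants in this proof may depend on $r$.

\emph{Compactness.}
As $\Xi\to0$, the measure on which $\chi$ differs from the nearest permuted
slope colouring tends to zero. Indeed, any sequence with $\Xi\to0$ has a
subsequence converging weakly in $L^2$ to a fractional colouring. The
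crossing kernel is square integrable, so $V$ is continuous along this
subsequence. The limit is a permuted slope colouring by
Lemma~\ref{lem:equality}. The measure of agreement with the limit is a
bounded linear functional, so it tends to the full measure.

The last assertion of the theorem follows from this and
\eqref{eq:stability}. The nearest permuted slope colouring and
$\chi_\varphi$ agree on all but $o(1)$ of the chords of length at least $r$.
Both depend only on the sum, which is uniformly distributed on those chords.

Put $\zeta=r/100$. Since $D\le1$, it suffices to prove
\eqref{eq:stability} when $\Xi$ is below a positive constant. After
permuting colours and rotating $\T$, we may thus assume that
$|\{\chi\ne\chi_0\}|\le\zeta^2/8$.

\emph{Removing gross errors.}
Call $e$ a gross error if $\ell(e)\ge\zeta$ and its sum has distance at
least $\zeta$ from the sum interval of $\chi(e)$ in $\chi_0$. Let $\chi'$
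give these chords their colours in $\chi_0$, and let $\mu$ be their measure.
A difference of two values of a quadratic form equals its derivative at the
midpoint. The crossing measures of the average of $\chi$ and $\chi'$ are
within $\zeta^2/8$ of the $d_c$. So Lemma~\ref{lem:gap} gives
$V(\chi)-V(\chi')\ge\mu\zeta^2/4$. For any phase, $\int D^2$ for $\chi$ is
at most $4\mu$ plus twice its value for $\chi'$. It is therefore enough to
treat $\chi'$, and we assume that $\chi$ has no gross errors.

\emph{Windows.}
For $j\in\Z/2k\Z$ and $\lambda\in(0,1)$, put
$x_j(\lambda)=((j+\frac12)t-\lambda)/2\in\T$. With $x=x_j(\lambda)$, the
chord from $x$ to $x+\lambda$ is on the boundary between colours $j$ and
$j+1$ of $\chi_0$. Every boundary chord with a distinguished endpoint has
exactly one such description. If $2\zeta\le\lambda\le1-2\zeta$, the chords
from $x$ to $x+\lambda+u$ with $|u|<\zeta$ have colour $j$ or $j+1$. Let
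$p(u)$ indicate colour $j$ in this window, and set
\[
 h_j(\lambda)=\int_{-\zeta}^{\zeta}p(u)\,du-\zeta,\qquad
 \Inv_j(\lambda)=\iint_{u<u'}(1-p(u))\,p(u')\,du\,du' .
\]
The zeros of $p$ before $h_j(\lambda)$ and its ones after $h_j(\lambda)$
have equal measure, whose square is at most $\Inv_j(\lambda)$. So for
$|\varphi|\le\zeta$, the colourings $\chi$ and $\chi_\varphi$ differ on
measure at most $|h_j(\lambda)-\varphi|+2\Inv_j(\lambda)^{1/2}$ in the
window. Every disagreement counted by $D(x)$ lies in one of at most $k$
windows at $x$, with $r/2\le\lambda\le1-r/2$. Hence
\begin{equation}\label{eq:windows}
 \int D^2=O\Bigl(\sum_j\int_{r/2}^{1-r/2}
 \bigl((h_j-\varphi)^2+\Inv_j\bigr)\,d\lambda\Bigr).
\end{equation}

\emph{Inversions.}
Let $r/2\le\lambda\le1-r/2$, $x=x_j(\lambda)$ and $y=x+\lambda+u$, with
$p(u)=0$. Consider colour $j$ and $x+\lambda+\zeta<z<x+\lambda+r/8$. Then
$R\ge\int_u^\zeta p$. The chord $yv$ has colour $j$ whenever
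$x+1-t+2\zeta<v<x+1-2\zeta$ and $v>x+\lambda+r/8$. Therefore
\[
 L-(t-\ell)_+\ge\min(t,\,1-\lambda-r/8)-(t-\lambda)_+-5\zeta
 \ge3r/8-5\zeta\ge r/4 .
\]
This gives $\rho(t-\ell)\ge(r/4)\int_u^\zeta p$. Integrating over
$z,u,\lambda$ and using Lemma~\ref{lem:identity}, we obtain
$\int_{r/2}^{1-r/2}\Inv_j=O(\Xi)$.

\emph{Neighbouring boundaries.}
Let
\[
 \Omega=\{(\lambda,\lambda'):|\lambda-\lambda'|<t-r/4,\quad
 t+r/4<\lambda+\lambda'<2-t-r/4\}.
\]
For $(\lambda,\lambda')\in\Omega$, take $x=x_j(\lambda)$ and
$y=x_{j+1}(\lambda')$, so that $\ell=(t+\lambda-\lambda')/2$. The points
\[
 x<y<x+\lambda<y+\lambda'<x+1
\]
are more than $r/8$ apart, and $(y+\lambda')-(x+\lambda)=t-\ell$. Consider
colour $j+1$. In $\chi_0$, the neighbours of $x$ and $y$ in this colour form
the arcs $(x+\lambda,x+\lambda+t)$ and $(y+\lambda'-t,y+\lambda')$. The
first ends more than $r/8$ before $y+1$, and the second begins more than
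$r/8$ after $x$. As there are no gross errors, $\chi(xy)\ne j+1$. For the
same reason, every $z$ in the middle half of $(x+\lambda,y+\lambda')$ has
\[
 R=z-x-\lambda-h_j(\lambda),\qquad L=y+\lambda'+h_{j+1}(\lambda')-z .
\]
Thus $L+R-(t-\ell)=h_{j+1}(\lambda')-h_j(\lambda)$. Its absolute value is
at most $2\zeta$, while $L,R,\bar L,\bar R\ge r/32-\zeta\ge2\zeta$. So
$\rho(t-\ell)$ is half its square, and Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:dirichlet}
 \iint_\Omega\bigl(h_{j+1}(\lambda')-h_j(\lambda)\bigr)^2
 \,d\lambda\,d\lambda'=O(\Xi)\qquad(j\in\Z/2k\Z).
\end{equation}

\emph{A common phase.}
Fix an open interval $X_0\ni1/2$ with $X_0^2\subset\Omega$, and let
$\varphi$ be the mean of $h_0$ on $X_0$. Then $|\varphi|\le\zeta$. Call an
open interval $X$ controlled if $\int_X(h_j-\varphi)^2=O(\Xi)$ for all $j$.
Jensen's inequality and \eqref{eq:dirichlet} give this bound on $X_0$ for
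$j=1$, and then successively for $j=2,\ldots,2k$. By \eqref{eq:dirichlet}
again, if $X$ is controlled and $X\times X'\subset\Omega$, then $X'$ is
controlled.

Every $\lambda\in(r/4,1-r/4)$ is joined to $1/2$ by a finite sequence whose
consecutive pairs lie in the open symmetric set $\Omega$: move towards
$1/2$ by steps just below $t-r/4$, shortening the last step. Hence
$\lambda$ has a controlled neighbourhood. Finitely many of these, chosen
independently of $\chi$, cover $[r/2,1-r/2]$. Now \eqref{eq:windows} gives
$\int D^2=O(\Xi)$.
\end{proof}

\section{Geometric construction and integer coordinates}\label{sec:geometry}

Each program has a \emph{type} $s\in\{t/4,\ 3t/4,\ 1-3t/4\}$. Note that
$sm$ is an integer. Let $w_s(x)$ be the measure of the programs of type $s$
in the cluster of $x$. To \emph{prescribe} $w_s$ by a formula means to
evaluate the formula at the left end of each cluster and round down to a
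multiple of $1/N$. Which cells of the cluster become programs is
immaterial. In the tails we prescribe
\begin{equation}\label{eq:tails}
 w_{1-3t/4}(x)=\omega\Bigl(1+\frac x\tau\Bigr)\ \text{ on }[-\tau,0),
 \qquad
 w_{3t/4}(x)=\omega\Bigl(1-\frac{x-\delta}\tau\Bigr)\ \text{ on }
 [\delta,\delta+\tau),
\end{equation}
and use no other types. The core programs are given in
\eqref{eq:core-programs}. For now we need only that their measure in each
cluster is $O(B\delta^2)=o(\omega)$.

\subsection{Placing the points}

Two points form a \emph{special pair} if they belong to the same cluster
and at least one is a program.

\begin{lemma}[Realization]\label{lem:realization}
In time polynomial in $N$, one can compute a set $\cP$ in general position,
with one point for each cell and integer coordinates of absolute value at
most $N^{100}$, that has the following properties.
\begin{enumerate}
\item Consider two edges with four distinct endpoints, where no endpoint of
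one forms a special pair with an endpoint of the other. They cross exactly
when their cells alternate.
\item Let $z$ be a program of type $s$ and $p$ an original, both in cluster
$i$. Let $a,a'$ lie in clusters $i+j,i+j'$ modulo $m$, where $j\ne j'$ and
$0<j,j'<m$. Then $pa$ crosses $za'$ exactly when $j'$ lies between $j$ and
$sm+\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P(u)=(u,u^2)$ and $\vartheta=N^{-10}$. If the $j$th cell of cluster
$i$ is an original, place it at $P(i+j\vartheta^2)$; here $0\le i<m$. Place
each program of type $s$ in that cluster at
\[
 P(i)-\vartheta\,(O-P(i)),\qquad
 O=P\bigl(((i+sm)\bmod m)+\tfrac12\bigr).
\]
Coinciding programs are separated at the end.

We have $\orient(P(u),P(v),P(w))=(v-u)(w-u)(w-v)$, whose sign is that of
the cyclic order. Moving the points by at most $d\le1$ in each coordinate
changes a determinant by $O(N^2d)$. Every point of cluster $i$ is within
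$O(\vartheta N^2)$ of $P(i)$. So a triple from three clusters has its cyclic
orientation, with determinant of absolute value at least one. For two
originals $P(u),P(u')$ of one cluster and a point $a$ of another,
\[
 \orient(P(u),P(u'),a)=(u'-u)\bigl((a_x-u)(a_x-u')+a_y-a_x^2\bigr),
\]
and the second factor is at least $1/2$. Three originals lie on the
parabola. Thus every triple without a special pair has its cyclic
orientation, with determinant of absolute value at least $\vartheta^6$.

This proves the first assertion unless one edge is itself a special pair.
In that case the other edge avoids its cluster, so their cells do not
alternate. If the other edge is not special, its line has both ends of the
first edge on one side. If it is special, the two edges lie near different
points $P(i)$. Neither case gives a crossing.

For the second assertion, put $j_0=sm+\frac12$. Since $p$ is within
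$O(\vartheta^2N^2)$ of $P(i)$,
\[
 \orient(p,a,z)=-\vartheta\orient(P(i),a,O)+O(\vartheta^2N^4).
\]
This has the sign of $j-j_0$ and absolute value at least $\vartheta/8$. The
same applies to $a'$. The two crossing tests now read
$(j-j_0)(j'-j)<0$ and $(j_0-j')(j-j')<0$. The second says that $j'$ is
between $j$ and $j_0$, and it implies the first.

All these conclusions survive displacements of size $\vartheta^7$.
Multiplying the coordinates by $4\vartheta^{-8}$ makes them integers of
size $O(N^{82})$. As in \cite{ZLY}, we obtain general position greedily.
Move each point in turn by a vector in $\{0,\ldots,N^2\}^2$, avoiding the
earlier points and the lines that they span. Fewer than $N^2/2$ lines
exclude at most $N^2+1$ vectors each, and the points exclude fewer than $N$
more, so a choice exists.
\end{proof}

Let $J(e,f)$ indicate whether the segments of $\cP$ corresponding to the
chords $e,f$ cross. If two of the four endpoints share a cell, put
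$J(e,f)=\1[e\sim f]$ instead. Write $E=E_J$ and $\Pi=E-V$. Then
\begin{equation}\label{eq:discrete}
 \OPT_k(\cP)/N^4=\inf_\chi E(\chi)+O(1/N).
\end{equation}
For one inequality, extend an edge colouring to be constant on pairs of
cells; quadruples with two points in a cell have measure $O(1/N)$. For the
other, choose a uniform point independently in each cell and colour the
edges according to $\chi$. The expected cost is at most $N^4E(\chi)$.

\subsection{The effect of the programs}

Points of $\T$ inherit the terms original, program and special pair from
their cells. Let $F(x)$ be the measure of the points that form a special
pair with $x$. It is zero outside $U$, at most $\omega$ at an original,
and equal to $\sigma$ at a program. The programs have total measure
$O(\tau\omega/\sigma)$, so
\begin{equation}\label{eq:F}
 \int F^j=O(\tau\omega\sigma^{j-1})\qquad(j=1,2,3).
\end{equation}
By Lemma~\ref{lem:realization}, the kernel of $\Pi$ vanishes unless an
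endpoint of $e$ and an endpoint of $f$ form a special pair. Hence
\begin{equation}\label{eq:Pi}
 |\Pi(\chi)|=O(\tau\omega),\qquad
 |\Pi(\chi)-\Pi(\chi')|\le\int F(x)\,\bigl|\{y:\chi(xy)\ne\chi'(xy)\}\bigr|\,dx .
\end{equation}

For a phase $\varphi$, define
\begin{gather*}
 C_c(s)=\bigl|\{u\in(0,s):\chi_\varphi(0u)=c\}\bigr|,\qquad
 \psi_c(x)=\sum_sw_s(x)\,C_c(s),\\
 \pi_c(e)=\int\bigl(J(e,f)-\1[e\sim f]\bigr)
 \bigl(\1[\chi_\varphi(f)=c]-\1[\chi_\varphi(f)=0]\bigr)\,df .
\end{gather*}
Thus $\pi_c(e)$ is the additional cost of colour $c$, relative to colour
$0$, caused by the programs. It satisfies $|\pi_c(xy)|\le F(x)+F(y)$. For
$|\varphi|\le t/4$, with $\mathbf e_c$ the unit vectors and $\1$ the
all-ones vector,
\begin{equation}\label{eq:C}
\begin{gathered}
 C(\tfrac t4)=\tfrac t4\mathbf e_0,\qquad
 C(\tfrac{3t}4)=(\tfrac t2+\varphi)\mathbf e_0+(\tfrac t4-\varphi)\mathbf e_1,\\
 C(1-\tfrac{3t}4)=t\1-(\tfrac t2-\varphi)\mathbf e_0
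 -(\tfrac t4+\varphi)\mathbf e_{-1}.
\end{gathered}
\end{equation}

\begin{lemma}[Programs induce a potential]\label{lem:field}
Let $x$ and $y=x+\ell$, with $0<\ell\le1/2$, lie in different clusters. Then
$\pi_c(xy)=O(\sigma\ell+\omega)$. If both are originals, then
\[
 \pi_c(xy)=(\psi_0-\psi_c)(y)-(\psi_0-\psi_c)(x)+O(\omega(\ell+\tau)).
\]
\end{lemma}
\begin{proof}
Only chords $f=za$ in which $z$ forms a special pair with $x$ or $y$
contribute. Discard those for which $a$ lies in a cluster meeting $[x,y]$.
They have measure $O((F(x)+F(y))(\ell+\sigma))$. For each $z$, the
remaining chords $za$ have measure $t+O(\ell+\sigma)$ in every colour. So a
crossing relation that does not depend on $a$ contributes only
$O(\ell+\sigma)$, per unit measure of $z$, to the difference of two colours.
The convex relation $xy\sim za$ is of this kind.

Now consider the relation $J$, with $z$ in the cluster of $x$. Counting
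clusters forward from $x$, that of $y$ comes before that of $a$. If $x$ is
a program and $z$ an original, Lemma~\ref{lem:realization} shows that the
relation does not depend on $a$. Pairs of programs contribute $O(\omega)$ in
total. If $x$ is an original and $z$ has type $s$, then $za$ crosses $xy$
exactly when $a$ is at most $sm$ clusters after $x$. As $z\in U$, these
chords have measure $C_c(s)+O(\ell+\tau)$ in colour $c$.

The analysis at $y$ is the same, except that in the last case $a$ must be
more than $sm$ clusters after $y$. This gives $t-C_c(s)+O(\ell+\tau)$.
Integrate over $z$, using $\sigma^2\le\omega$ and $\sigma\le\tau$.
\end{proof}

\begin{lemma}[The tails fix the phase]\label{lem:phase}
For $|\varphi|\le t/2$,
\[
 E(\chi_\varphi)-E(\chi_0)=\Pi(\chi_\varphi)-\Pi(\chi_0)
 \ge\tau\omega\bigl(\varphi^2-O(\eta^5)\bigr).
\]
\end{lemma}
\begin{proof}
Every quadruple contributing to $\Pi$ contains a special pair. We discard
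those with a special pair in the core, those with two programs in one
cluster, and those that meet fewer than three clusters. Their measures are
$O(\delta\omega)$, $O(\tau\omega^2/\sigma)$ and $O(\tau\omega\sigma)$, all
of which are $O(\eta^5\tau\omega)$.

A remaining quadruple consists of a program $z$ of some type $s$, an
original $p$ in the same tail cluster, and points $a,a'$ in two other
clusters. In convex position exactly one of the pairs $\{pa,za'\}$ and
$\{pa',za\}$ crosses. By Lemma~\ref{lem:realization}, the same is true in
$\cP$, unless $a$ and $a'$ are on opposite sides of the offset
$sm+\frac12$, when neither crosses. Also
$\chi_\varphi(pa)=\chi_\varphi(za)=\chi_\varphi(0a)$ outside a set of $a$
of measure $O(\tau)$. The pair $(z,p)$ therefore contributes
$-Y_s(\varphi)+O(\tau)$, where
\[
 Y_s(\varphi)=\sum_cC_c(s)\bigl(t-C_c(s)\bigr).
\]
By \eqref{eq:tails}, the pairs $(z,p)$ of each tail have measure
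$\frac12\tau\omega(1+O(\eta^5))$. Direct evaluation gives
\[
 Y_{3t/4}(\varphi)=Y_{1-3t/4}(-\varphi)
 =\tfrac3{16}t^2+2(\tfrac t2+\varphi)(\tfrac t4-\varphi)_+ .
\]
So $Y_{3t/4}+Y_{1-3t/4}$ falls short of its value at $0$ by $4\varphi^2$
when $|\varphi|\le t/4$, and by $2\varphi^2+t^2/4-t|\varphi|/2$ otherwise.
Both are at least $2\varphi^2$.
\end{proof}

\section{Encoding the source graph in the core}\label{sec:core}

\subsection{The rescaled core problem}

Rescale the core to $[0,B)$, with unit blocks $[i,i+1)$. Let $\chi$ colour
the chords of this interval, and let $A$ be the set of chords with nonzero
colour. For functions $a,b$ on $[0,B)$, and with $x<y$, define
\[
 \Phi(\chi)=\int_{xy\in A}\Bigl((y-x)^2+a(y)-a(x)
 +\1[\chi(xy)\ne1]\bigl(b(y)-b(x)\bigr)\Bigr)+\pair_\chi(A).
\]
By \eqref{eq:recolour} and Lemma~\ref{lem:gap}, this has the form of the
cost of recolouring the core in the presence of a potential. The next proof
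adapts the core encoding of \cite[Section~5]{ZLY} to $\Phi$.

\begin{proposition}[Core encoding]\label{prop:core}
Put $b(x)=Bx$. From $G$ one can compute in polynomial time a rational
number $K_C$ and a function $a$, affine with slope $O(B)$ on each block,
such that $b\le a=O(B^3)$ and
\[
 \inf_\chi\Phi(\chi)=K_C-q^2\MaxCut(G)+O(B).
\]
\end{proposition}
\begin{proof}
\emph{Labels and bundles.}
Replace each pair of the matching that represents $G$ by $q$ nested copies.
This gives a perfect matching of the $B=2nq$ blocks. Give the two blocks of
its $j$th pair the label $j\in\{1,\ldots,nq\}$. The chords between them form
\emph{bundle} $j$, of measure one. Two different bundles cross completely
if their source vertices are adjacent, and not at all otherwise.

Let $A^\circ$ consist of the chords $xy$, $x<y$, for which $y$ has a
smaller label than $x$. Let $d^\circ(e)$ be the measure of the chords of
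$A^\circ$ that cross $e$.

\emph{Choice of $a$.}
On a bundle write $x=i+u$ and $y=i'+v$, where $i<i'$ are integers and
$u,v\in[0,1)$. No chord of $A^\circ$ has both ends in these two blocks. Each
pair of blocks in $A^\circ$ therefore contributes one of $0$, $1$, $u$,
$1-u$, $v$, $1-v$ to $d^\circ(xy)$. So $d^\circ(xy)$ is affine in $(u,v)$,
as is $(y-x)^2-(v-u)^2$. We can thus choose $a_0$, affine on each of the
two blocks and with integer coefficients, so that
\begin{equation}\label{eq:bundle}
 (y-x)^2+2d^\circ(xy)+a_0(y)-a_0(x)=(v-u)^2-q\deg_G(w)
\end{equation}
on the bundle, where $w$ is its source vertex. Its values are $O(B^2)$ and
its slopes $O(B)$. Every block belongs to one bundle, so this defines $a_0$
on $[0,B)$. Put $T=2B^2+2\sup|a_0|$ and
$a(x)=T\cdot\operatorname{label}(x)+a_0(x)$. Then $b\le a=O(B^3)$.

\emph{Forced colours.}
Changing all nonzero colours to $1$ does not increase $\Phi$. Indeed, a
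changed chord $xy$ saves $B(y-x)$. It crosses chords of measure at most
$B(y-x)$, and the weight of each pair rises by at most one. So we may assume
\[
 \Phi(\chi)=\Phi(A):=\int_A\bigl((y-x)^2+a(y)-a(x)\bigr)+2\cro(\1_A).
\]
The integrand is at most $-B^2$ on $A^\circ$, and at least $B^2$ on the
other chords between different labels. Changing $A$ on a set of measure
$\mu$ changes $2\cro(\1_A)$ by at most $B^2\mu$. Hence we may assume that
$A=A^\circ\cup A_1$, where every chord of $A_1$ is in a bundle or inside one
block. Then
\[
 \Phi(A)=\Phi(A^\circ)+\int_{A_1}\bigl((y-x)^2+2d^\circ(xy)+a_0(y)-a_0(x)\bigr)
 +2\cro(\1_{A_1}).
\]

\emph{The free chords.}
Inside block $i$, the integrand is $(y-x)^2+\kappa_i(y-x)$ for a computable
integer $\kappa_i$. Drop its square term, the square term on the right of
\eqref{eq:bundle}, and all crossings whose four endpoints have one label.
This changes $\Phi$ by $O(B)$. The chords inside blocks now take part in no
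crossings, and their least contribution is $\sum_i\min(0,\kappa_i)/6$.

Let $p_w\in[0,1]$ be the average measure of $A_1$ in the $q$ bundles of the
source vertex $w$. The bundles contribute
\[
 -q^2\sum_w\deg_G(w)p_w+2q^2\sum_{ww'\in E(G)}p_wp_{w'}
 =-q^2\sum_{ww'\in E(G)}\bigl(p_w(1-p_{w'})+p_{w'}(1-p_w)\bigr).
\]
This is affine in each $p_w$, so its minimum is $-q^2\MaxCut(G)$. Take
$K_C=\Phi(A^\circ)+\sum_i\min(0,\kappa_i)/6$. The first term is a sum of
$O(B^4)$ elementary integrals.
\end{proof}

\subsection{Programs in the core}

On $K$, put $\tilde a(x)=\beta^2a(x/\beta)$ and
$\tilde b(x)=\beta^2b(x/\beta)$, and prescribe
\begin{equation}\label{eq:core-programs}
 w_{t/4}=4k(\tilde a-\tilde b),\qquad w_{3t/4}=4k\tilde b,\qquad
 w_{1-3t/4}=0 .
\end{equation}
These values are nonnegative and $O(B\delta^2)$, as promised. This
completes the definition of $\cP$.

\begin{lemma}[Cost of the core]\label{lem:core-cost}
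Let $|\varphi|\le t/4$. Let $\chi$ colour the chords inside $K$, let $A_K$
be the set where it is nonzero, and let $\hat\chi$ be its rescaling to
$[0,B)$. Then
\[
 \int_{A_K}\bigl(\ell(e)^2+\pi_{\chi(e)}(e)\bigr)\,de+\pair_\chi(A_K)
 =\beta^4\Phi(\hat\chi)+O\bigl(\eta^{65}+|\varphi|\omega\delta^2\bigr).
\]
\end{lemma}
\begin{proof}
The functions $\tilde a,\tilde b$ have slope $O(\delta)$ on each cluster. By
\eqref{eq:C} and \eqref{eq:core-programs}, for $c\ne0$,
\[
 \psi_0-\psi_c=\tilde a+\1[c\ne1]\,\tilde b
 +O(|\varphi|\omega+\delta\sigma+1/N)\qquad\text{on }K .
\]
By Lemma~\ref{lem:field}, the two integrands therefore agree up to
$O(|\varphi|\omega+\eta^{39})$ on chords between originals of different
clusters. These chords have measure at most $\delta^2=\eta^{32}$.

The other chords between different clusters have measure
$O(\delta^2\omega/\sigma)=O(\eta^{40})$, and both integrands are $O(\omega)$
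there. Chords inside a cluster contribute
$O(\sigma\int F+\delta\sigma\omega)=O(\eta^{65})$. The pair terms agree
exactly.
\end{proof}

\section{The complete drawing and the gap reduction}\label{sec:reduction}

Let $r\le t/100$ be a positive constant, to be fixed in terms of $k$ in
Proposition~\ref{prop:decoupling}, and put $I=[-2r,2r]$. For large $n$ we
have $U\subset[-r,r]$. If $|\varphi|\le t/16$, then Lemma~\ref{lem:gap}(2)
applies with $c_0=0$ to every chord inside $I$. In addition, every chord of
length below $r$ with an endpoint in $I$ has colour $0$ in $\chi_\varphi$.

\subsection{Short edges outside the core}

\begin{lemma}[The tails protect short edges]\label{lem:short}
Let $|\varphi|\le t/16$. Let $A'$ be a set of chords inside $I$, none of
them inside $K$, with nonzero colours $\chi(e)$. Then
\[
 \int_{A'}\bigl(\tfrac12\ell(e)^2+\pi_{\chi(e)}(e)\bigr)\,de\ge-O(\eta^{65}).
\]
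\end{lemma}
\begin{proof}
Write $e=xy$ with $x<y$, and put $\ell=y-x$ and $c=\chi(e)$. We have
$\pi_c(e)=0$ unless $e$ has an endpoint in $U$. Chords inside a cluster
contribute at least $-O(\sigma\int F)=-O(\eta^{65})$. The others fall into
three cases.

\emph{An endpoint is a program.}
By Lemma~\ref{lem:field} and $\sigma^2\le\omega$, the integrand is negative
only for $\ell=O(\sqrt\omega)$, and it is then at least $-O(\omega)$. The
loss is $O((\tau\omega/\sigma)\,\omega^{3/2})=O(\eta^{65.5})$.

\emph{Both endpoints are originals on the same side of $K$.}
Put $\mu=\omega/\tau=\eta^{20}$. By \eqref{eq:tails} and
Lemma~\ref{lem:field},
\[
 \pi_c(e)=O\bigl(\mu(\ell+\sigma)+1/N+\omega(\ell+\tau)\bigr)=O(\mu\ell+\mu^2).
\]
The integrand is negative only for $\ell=O(\mu)$, and the loss is
$O(\tau\mu^3)=O(\eta^{71})$.

\emph{Both endpoints are originals, and $x<0\le y$ or $x<\delta\le y$.}
If $\ell\ge\tau/2$, then $\ell^2/2$ exceeds $|\pi_c(e)|=O(\omega)$.
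Otherwise each endpoint outside $K$ is in a tail cluster whose programs
have measure at least $\omega/3$. By \eqref{eq:C}, $\psi_0-\psi_c$ is at
least $\omega t/24$ at such a point of the right tail, and at most
$-\omega t/24$ at such a point of the left tail. On $K$ it is $o(\omega)$.
Lemma~\ref{lem:field} gives $\pi_c(e)>0$.
\end{proof}

\subsection{Separating the core from the background}

\begin{proposition}[Decoupling]\label{prop:decoupling}
We have
\[
 \inf_\chi E(\chi)=\min_\varphi E(\chi_\varphi)+\beta^4\inf\Phi+O(\eta^{65}).
\]
\end{proposition}
\begin{proof}
\emph{Recolouring inside $I$.}
Let $|\varphi|\le t/16$, and obtain $\tilde\chi$ from $\chi_\varphi$ by
giving nonzero colours to a set $A$ of chords inside $I$. Let $A_K$ be the
part of $A$ inside $K$. Put $A'=A\setminus A_K$ and
$\Lambda=\int_{A'}\ell(e)^2\,de$. We claim that
\begin{equation}\label{eq:Pi-local}
 \Bigl|\Pi(\tilde\chi)-\Pi(\chi_\varphi)-\int_A\pi_{\tilde\chi(e)}(e)\,de\Bigr|
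 \le\Lambda/4+O(\eta^{65}).
\end{equation}
Let $\deg(x)$ and $\deg'(x)$ be the measures of the neighbourhoods of $x$
in $A$ and $A'$. By \eqref{eq:recolour}, the left side is at most
\[
 \iint_{x,y\text{ special}}\deg(x)\deg(y)\le\int F\deg^2
 \le2\delta^2\int F+2\int F(\deg')^2 .
\]
The integral of $\ell^2$ over the chords of $A'$ at $x$ is at least
$\deg'(x)^3/12$, so $\int(\deg')^3\le24\Lambda$. Now use
$2F(\deg')^2\le(\deg')^3/96+O(F^3)$ and \eqref{eq:F}. This proves
\eqref{eq:Pi-local}.

\emph{Upper bound.}
Let $\varphi\in[-t/2,t/2]$ minimize $E(\chi_\varphi)$.
Lemma~\ref{lem:phase} gives $|\varphi|\le\eta^2$, so
$|\varphi|\omega\delta^2\le\eta^{65}$. Recolour only the chords inside $K$,
according to a colouring that nearly minimizes $\Phi$. Then $\Lambda=0$. The
upper bound follows from \eqref{eq:recolour} for $V$,
Lemma~\ref{lem:gap}(2), \eqref{eq:Pi-local} and Lemma~\ref{lem:core-cost}.

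\emph{Locating the phase.}
For the lower bound it suffices to consider colourings with
$E(\chi)\le E(\chi_0)$. Since $V(\chi)\ge V_*$, they satisfy
$\Pi(\chi)\le\Pi(\chi_0)$, and $V(\chi)-V_*=O(\tau\omega)$ by
\eqref{eq:Pi}. Permute the colours as in Theorem~\ref{thm:stability}. This
gives a phase $\varphi_1\in[-t/2,t/2]$ whose disagreement function $D_1$
has $\int D_1^2=O(\tau\omega/c_r)$. By \eqref{eq:Pi}, \eqref{eq:F} and
Cauchy--Schwarz,
\[
 \Pi(\chi_{\varphi_1})-\Pi(\chi_0)\le\int F\,(2r+D_1)
 =\tau\omega\cdot O\bigl(r+\sqrt{\sigma/c_r}\bigr),
\]
with an implied constant independent of $r$. In view of
Lemma~\ref{lem:phase}, we can now fix $r$ so small that
$|\varphi_1|\le t/20$ for large $n$.

Let $A$ be the set of chords inside $I$ on which $\chi$ is nonzero, and
obtain $\chi'$ by recolouring $A$ with $0$. By Theorem~\ref{thm:stability},
$\chi$ differs from $\chi_{\varphi_1}$ on measure $o(1)$. Hence $|A|=o(1)$
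and $V(\chi')=V_*+o(1)$. Apply the theorem again, this time to $\chi'$. The
permuted slope colouring that it provides differs from $\chi_{\varphi_1}$
on measure $o(1)$. It is therefore $\chi_\varphi$, without further
permutation, for some $\varphi=\varphi_1+o(1)$. So $|\varphi|\le t/16$ and
\begin{equation}\label{eq:outer}
 V(\chi')\ge V_*+c_r\int D^2,
\end{equation}
where $D$ now compares $\chi'$ with $\chi_\varphi$.

\emph{The convex cost of $A$.}
We apply \eqref{eq:recolour} to $\chi$ and $\chi'$. In $\chi_\varphi$, the
linear cost of recolouring $e\in A$ is $\ell(e)^2$. A crossing chord $f$
with $\chi'(f)\ne\chi_\varphi(f)$ can lower this cost, at rate at most two,
only if $\chi_\varphi(f)\ne0$. Such an $f$ has an endpoint between the ends
of $e$, and so has length at least $r$. Let $\nu(v)$ be the measure of the
chords $xy\in A$ with $x<v<y$. Then
\[
 V(\chi)-V(\chi')\ge\int_A\ell^2+\pair_\chi(A_K)-2\int D\nu .
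\]
The integral $\int\nu^2$ is the total overlap of the intervals spanned by
ordered pairs of chords in $A$. Charging each pair to its longer chord gives
\[
 \int\nu^2\le2\int_A\ell\,\min(2\ell^2,|A|)
 \le O(\delta^5)+2\sqrt{2|A|}\,\Lambda .
\]
As $2D\nu\le\frac12c_rD^2+2\nu^2/c_r$ and $|A|=o(1)$, we obtain from
\eqref{eq:outer} that
\begin{equation}\label{eq:V-lower}
 V(\chi)\ge V_*+\frac{c_r}2\int D^2+\int_{A_K}\ell^2+\pair_\chi(A_K)
 +\frac34\Lambda-O(\delta^5).
\end{equation}

\emph{The program cost.}
Let $\tilde\chi$ agree with $\chi$ on the chords inside $I$, and with
$\chi_\varphi$ elsewhere. A chord at $x\in U$ on which $\chi$ and
$\tilde\chi$ differ leaves $I$, so it is counted by $D(x)$. By
\eqref{eq:Pi} and \eqref{eq:F},
\[
 \Pi(\chi)\ge\Pi(\tilde\chi)-\int FD
 \ge\Pi(\tilde\chi)-\frac{c_r}2\int D^2-O(\tau\omega\sigma),
\]
where $\tau\omega\sigma=\eta^{65}$. Add \eqref{eq:V-lower} and use
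\eqref{eq:Pi-local}:
\begin{align*}
 E(\chi)\ge{}&E(\chi_\varphi)
 +\int_{A_K}\bigl(\ell^2+\pi_{\chi(e)}(e)\bigr)+\pair_\chi(A_K)\\
 &+\int_{A'}\bigl(\tfrac12\ell^2+\pi_{\chi(e)}(e)\bigr)-O(\eta^{65}).
\end{align*}
Lemmas~\ref{lem:core-cost} and~\ref{lem:short} turn this into
\[
 E(\chi)\ge E(\chi_\varphi)+\beta^4\inf\Phi
 -O\bigl(\eta^{65}+|\varphi|\omega\delta^2\bigr).
\]
If $|\varphi|\le\eta^2$, this is the required bound. Otherwise
Lemma~\ref{lem:phase} gives
$E(\chi_\varphi)\ge E(\chi_0)+\frac12\tau\eta^2|\varphi|\omega$. This
surplus absorbs the last error term, since $\delta^2=o(\tau\eta^2)$.
\end{proof}

\subsection{The gap and the threshold}

\begin{theorem}[Bounds for the target optimum]\label{thm:quantitative}
Fix $k\ge2$. Let $G$ be a permutation graph on $n$ vertices, with $n$ large,
and let $N$ be a positive multiple of $H^{65}$. In time polynomial in $N$
one can compute a set $\cP$ of $N$ points as in
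Lemma~\ref{lem:realization}, and rationals $K_{\rm base}$ and
$\Delta\ge2N^4/n^{600}$, such that
\[
 \bigl|\OPT_k(\cP)-K_{\rm base}+\Delta\MaxCut(G)\bigr|\le\Delta/8 .
\]
\end{theorem}
\begin{proof}
For each $\varphi\in\{0,1/N,\ldots,1-1/N\}$, colour the edge between the
points $i$ and $j$ as $\chi_\varphi$ colours the chord between $i/N$ and
$j/N$. Count the monochromatic crossings in $\cP$, and let $K_0$ be the
least of these $N$ counts. Then
$K_0/N^4=\min_\varphi E(\chi_\varphi)+O(1/N)$. Put
\[
 K_{\rm base}=K_0+\beta^4N^4K_C,\qquad \Delta=q^2\beta^4N^4 .
\]
By \eqref{eq:discrete} and Propositions~\ref{prop:core}
and~\ref{prop:decoupling}, the error is
$O((\eta^{65}+B\beta^4)N^4)=O(\Delta/n)$. Finally,
$q^2\beta^4=q^2B^{-4}H^{-64}=\Theta(n^{-584})$.
\end{proof}

Given a source threshold $k_{\rm src}\in\{0,\ldots,|E(G)|\}$, output $\cP$
and
\[
 k_{\rm tgt}=\lfloor K_{\rm base}-\Delta k_{\rm src}+\Delta/8\rfloor .
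\]
Since both optima are integers, Theorem~\ref{thm:quantitative} gives
\begin{equation}\label{eq:gap}
\begin{aligned}
 \MaxCut(G)\ge k_{\rm src}&\ \Longrightarrow\ \OPT_k(\cP)\le k_{\rm tgt},\\
 \MaxCut(G)<k_{\rm src}&\ \Longrightarrow\ \OPT_k(\cP)>k_{\rm tgt}+N^4/n^{600}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=H^{65}n^{\lceil600/\eps\rceil}$. This is polynomial in $n$, and
$N^4/n^{600}\ge N^{4-\eps}$, so \eqref{eq:gap} is the required reduction.
The coordinates and the threshold are polynomially bounded. Together with
membership in NP, this gives strong NP-completeness. As
$\OPT_k(\cP)\le N^4$, a fully polynomial scheme with relative error $1/N$
would distinguish the two cases for $\eps=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
By \cite{Figueiredo2023}, a 3-SAT instance on $v$ variables reduces in
polynomial time to a source instance with $v\le n\le v^{C_1}$, where $C_1$
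is an absolute constant. Take $N=H^{65}2^{\lceil\sqrt v\rceil}$. The
reduction then runs in time $2^{O(\sqrt v)}$, and the gap in \eqref{eq:gap}
is at least $N^4/(\log_2N)^{1200C_1}$. For $C=1200C_1+1$, a polynomial-time
algorithm with error $N^4/(\log N)^C$ would thus decide 3-SAT in time
$2^{O(\sqrt v)}$, contrary to ETH. The second assertion follows on taking
$\alpha=(\log N)^{-C}$.
\end{proof}

\end{document}
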